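# The weighted spindle transform: recovery of the odd part, sharp stability, sparse data and attenuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webber and Lionheart proved that the generalized spindle transform of Compton scattering tomography determines the even part of a density. We show that an asymmetric weight, such as the one in their own physical model, also determines the odd part. We prove two-sided Sobolev estimates for both parts and characterize the weights for which they hold. For analytic profiles and weights, an infinite set of small scattering angles suffices for uniqueness, and so does a suitable convergent sequence of source positions. Finally, we prove local uniqueness and Lipschitz stability for the nonlinear problem in which the unknown density attenuates the photons.

## 1. Setting and previous results

Let $0<R\le\infty$ and let $g\in C^1(0,R)$ be positive. For $0<r<R$ and $\omega,\eta\in S^2$, write
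$$c=\eta\cdot\omega,\qquad t=r\sqrt{1-c^2},\qquad s=r^{-2}.$$
The generalized spindle transform of [WL] is
$$Sf(r,\omega)=\int_{S^2}w(r,c)\,A(r,t)\,f(g(t)\eta)\,d\eta,\qquad A=g(t)\sqrt{g(t)^2+(r^2-t^2)g'(t)^2}.$$
In the notation of [WL], $R=1$ and $g(t)=p(\sin^{-1}t)$.

The *spindle* has $g(t)=\sqrt{1+t^2}-t$. In this case the source is at $-\omega$, the detector is at $\omega$, and $r$ is the cotangent of the scattering angle. The *apple* has $g(t)=\sqrt{1+t^2}+t$.

We split the density and the weight by parity:
$$f_j(x)=\tfrac12\big(f(x)+(-1)^jf(-x)\big)\quad(j=0,1),\qquad w(r,c)=w_0(r,t)+c\,w_1(r,t).$$
Throughout, $w_0$ and $w_1$ are Borel and locally bounded on $\{0<t\le r<R\}$.

**Previous results.**

* The main theorem of Webber and Lionheart [WL, Theorem 2] treats smooth, compactly supported $f$ vanishing near the sphere $|x|=g(0)$. If the weight and its $r$-derivative are continuous, and the weight is nonzero at $r=t$, then $Sf$ determines $f_0$ on the scanned region. The proof uses the symmetry $w_1=0$. The full density is recovered only under a half-space support condition.
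* For the spindle with $w=1$, Webber and Holman [WH1] showed that $S$ is equivalent to a transform over cylinders. It is a Fourier integral operator of order $-1$ with blowdown singularities, so the Bolker condition fails. They describe its normal operator as a paired Lagrangian operator.
* Jones and Terzioglu [JT] relate the unweighted cylinder transform to the Funk and Radon transforms, and use this to invert an overdetermined cylinder transform.
* In other Compton geometries there are uniqueness theorems based on Abel equations [CTMRN] and Sobolev estimates under the Bolker condition [WQ]. There are also uniqueness results for a nonlinear line-integral model with densities of a special form [WH2].

For the present geometry I know of no earlier recovery of $f_1$, no lower bound for $Sf$ in norm, and no uniqueness theorem with restricted directions or with attenuation.

**The physical weight.** For the spindle, the model in [WL, §3] uses, up to a constant,
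$$w^{\rm ph}=\frac{1-x\cdot\omega}{|x-\omega|^2|x+\omega|^2},\qquad x=g(t)\eta .$$
Since $1-g^2=2tg$ and $1-c^2=st^2$, the denominator is $(1-g^2)^2+4g^2(1-c^2)=4t^2g^2(1+s)$. Hence
$$w^{\rm ph}_j=\frac{(-g)^j}{4t^2g^2(1+s)},\qquad j=0,1.\tag{1}$$
This weight is not symmetric, so the argument of [WL, Theorem 2] does not apply to it as written. It satisfies the hypotheses of all four theorems below.

## 2. New results

Call $w_j$ *nondegenerate at* $t_0$ if, for some integer $n\ge0$,
$$w_j=(r-t)^nV(r,t)\quad\text{for } t\le r \text{ near }(t_0,t_0),$$
where $V(t_0,t_0)\ne0$ and $V,\partial_rV,\dots,\partial_r^{n+j+1}V$ are continuous.

**Theorem 1 (both parities).** Let $I\subset(0,R)$ be relatively closed, with $\inf I>0$. Suppose that $u(t,\eta)=f(g(t)\eta)$ is locally integrable and vanishes for $t\notin I$. If $w_j$ is nondegenerate at every point of $I$ and $Sf=0$ almost everywhere, then $f_j(g(t)\eta)=0$ almost everywhere.

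The uniqueness statement of [WL] is the case $j=n=0$, $w_1=0$, with $f$ smooth. By (1), the physical spindle transform with $R=\infty$ is injective on all integrable functions with compact support in the open unit ball. No half-space condition is needed. Formula (9) below inverts it in closed form.

The remaining theorems use the following setting.

> **(S)** $R=\infty$, $g$ is smooth, and $g'$ has no zeros. Numbers $0<a<b$ are fixed, and $\mathcal A=\{g(t)\eta:a\le t\le b,\ \eta\in S^2\}$. As functions of $(s,t)$, both $w_j$ extend smoothly to a neighbourhood of $\Gamma=\{a\le t\le b,\ 0\le s\le t^{-2}\}$.

Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$ in the angular variable, and put $\Lambda=\sum_l(l+1)\Pi_l$. For data $G(r,\omega)$ define
$$\mathcal HG(k,\omega)=\int_0^\infty G(1/\tau,\omega)J_0(k\tau)\,d\tau,\qquad \|G\|_\sigma^2=\int_{S^2}\!\int_0^\infty(1+k^2)^\sigma|\mathcal HG|^2\,k\,dk\,d\omega .$$
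Up to a constant, this is the $L^2(S^2;H^\sigma(\mathbb R^2))$ norm of the radial function $z\mapsto |z|^{-1}G(1/|z|,\omega)$. In particular, $\|G\|_0^2=\iint|G|^2\,r^{-1}dr\,d\omega$.

**Theorem 2 (sharp stability).** Assume (S), and let $\sigma\in\mathbb R$. For smooth $f$ supported in $\mathcal A$ we have $\|Sf\|_\sigma^2=\|Sf_0\|_\sigma^2+\|Sf_1\|_\sigma^2$ and
$$\|Sf_j\|_\sigma\lesssim\|\Lambda^{j-1/2}f_j\|_{H^{\sigma-j-1/2}}.\tag{2}$$
The reverse inequality holds for all such $f$ **if and only if** $w_j$ has no zero on $\Gamma$. If neither $w_0$ nor $w_1$ has a zero on $\Gamma$, then
$$\|f_0\|_{H^{\sigma-1}}+\|f_1\|_{H^{\sigma-3/2}}\ \lesssim\ \|Sf\|_\sigma\ \lesssim\ \|f_0\|_{H^{\sigma-1/2}}+\|f_1\|_{H^{\sigma-1}},\tag{3}$$
and none of these four Sobolev exponents can be improved.

Call $Z\subset(0,\infty)\times S^2$ a *uniqueness set* if $Sf|_Z=0$ implies $f=0$ for all continuous $f$ supported in $\mathcal A$.

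**Theorem 3 (sparse data).** Assume (S), with $g$ real analytic and $w_0,w_1$ real analytic near $\Gamma$. Suppose both $w_j$ are nondegenerate on $[a,b]$.

(a) Let $b'>b$ and $E\subset[b',\infty)$. Then $E\times S^2$ is a uniqueness set if and only if $E$ is infinite.

(b) If no nonzero real analytic function on $S^2$ vanishes on $\Omega\subset S^2$, then $(0,\infty)\times\Omega$ is a uniqueness set.

(c) For the spindle with weight $w^{\rm ph}$, the set $(0,\infty)\times\Omega$ is a uniqueness set if and only if every polynomial vanishing on $\Omega$ vanishes on $S^2$.

The data in (a) are disjoint from the data $r\le b$ used by the Volterra method. In (b) one can take any nonempty open cap. One can also take the sequence $\gamma(1/n)$, where
$$\gamma(\phi)=\big(\cos\phi\,\cos(\sqrt2\,\phi),\ \cos\phi\,\sin(\sqrt2\,\phi),\ \sin\phi\big),$$
because $\gamma$ is analytic and has dense image. By (c), finitely many circular source orbits never suffice for $w^{\rm ph}$.

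To include attenuation, let $\kappa_\pm(x,\omega)$ be known smooth functions on $\mathcal A\times S^2$, such as the total cross sections at the scattered and incident energies. Put
$$Lf(x,\omega)=\sum_\pm\kappa_\pm(x,\omega)\int_{[x,\pm\omega]}f\,d\ell,\qquad \mathcal N(f)=S\big(e^{-Lf}f\big).$$
For $\alpha=\alpha(x,\omega)$, the notation $S(\alpha f)(r,\omega)$ means $S(\alpha(\cdot,\omega)f)(r,\omega)$.

**Theorem 4 (attenuation).** Assume (S) for the spindle, with $w_0\pm\sqrt{1-st^2}\,w_1>0$ on $\Gamma$. Let $K\subset\operatorname{int}\mathcal A$ be compact, with $K\cap(-K)=\emptyset$. There is $\varepsilon>0$ such that
$$\|\mathcal N(f)-\mathcal N(\tilde f)\|_{1/2}\asymp\|\Lambda^{-1/2}(f-\tilde f)\|_{L^2}$$
for all smooth $f,\tilde f$ supported in $K$ whose $C^4$ norms are at most $\varepsilon$.

Theorem 4 is local, and it keeps a support condition of half-space type. All four theorems keep the assumption of [WL] that $f$ vanishes near $t=0$.

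## 3. Proof of Theorem 1

We use a classical fact about Abel equations; compare [Q, W].

**Lemma 5.** Let $\nu\ge0$ be an integer. Let $F,\partial_rF,\dots,\partial_r^{\nu+1}F$ be continuous on $\{t_0\le t\le r\le t_1\}$, with $F(t,t)\ne0$. If $\phi\in L^1(t_0,t_1)$ and
$$\int_{t_0}^r(r-t)^{\nu-1/2}F(r,t)\phi(t)\,dt=0\quad\text{for almost every }r\in(t_0,t_1),$$
then $\phi=0$.

*Proof.* Multiply by $(z-r)^{-1/2}$ and integrate over $t_0<r<z$. This gives $\int_{t_0}^z(z-t)^\nu \tilde F(z,t)\phi(t)\,dt=0$, where
$$\tilde F(z,t)=\int_0^1\lambda^{\nu-1/2}(1-\lambda)^{-1/2}F(t+\lambda(z-t),t)\,d\lambda .$$
Differentiating $\nu+1$ times gives, almost everywhere,
$$\nu!\,\tilde F(z,z)\phi(z)+\int_{t_0}^z\partial_z^{\nu+1}\big[(z-t)^\nu \tilde F(z,t)\big]\phi(t)\,dt=0 .$$
The kernel is bounded, and $\tilde F(z,z)$ is bounded away from zero. Gronwall's inequality gives $\phi=0$. ∎

Let $Y$ be a spherical harmonic of degree $l\equiv j\pmod 2$. Put
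$$u_Y(t)=\int u(t,\eta)Y(\eta)\,d\eta,\qquad (Sf)_Y(r)=\int Sf(r,\omega)Y(\omega)\,d\omega .$$
The mean of $Y$ over the circle $\{\omega:\omega\cdot\eta=c\}$ is $P_l(c)Y(\eta)$, where $P_l$ is the Legendre polynomial. Integrating first in $\omega$ gives
$$(Sf)_Y(r)=2\pi\int_{-1}^1P_l(c)\,w\,A\,u_Y(t)\,dc.$$
By parity, only the term $c^jw_j$ of $w$ contributes. The substitution $c=\sqrt{1-t^2/r^2}$ yields
$$(Sf)_Y(r)=\frac{4\pi}{r^2}\int_0^r c^{\,j-1}P_l(c)\,w_j\,A\,u_Y(t)\,t\,dt.\tag{4}$$
Fubini's theorem applies for almost every $r$, because the corresponding absolute integral is locally bounded by $C\int_0^r(r-t)^{-1/2}\|u(t,\cdot)\|_{L^1}dt$.

Write $P_l(c)=c^jQ_l(c^2)$. The polynomial $Q_l$ satisfies $Q_l(0)=P_l^{(j)}(0)\ne0$. Where $w_j=(r-t)^nV$, formula (4) becomes
$$(Sf)_Y(r)=\int_0^r(r-t)^{n+j-1/2}F(r,t)\,u_Y(t)\,dt,\tag{5}$$
with
$$F=4\pi t\,r^{-1-2j}(r+t)^{j-1/2}\,Q_l(1-t^2/r^2)\,A\,V .$$

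Suppose $Sf=0$ but $u_Y\ne0$, and let $t_0=\min\operatorname{supp}u_Y\in I$. Since $w_j$ is nondegenerate at $t_0$, Lemma 5 applies to (5) on some interval $[t_0,t_0+\delta]$. So $u_Y$ vanishes there, contradicting the choice of $t_0$. Thus $u_Y=0$ for all $Y$ of parity $j$, and completeness of the spherical harmonics proves Theorem 1. ∎

## 4. A factorization of the transform

From now on assume (S), and let $f$ be continuous and supported in $\mathcal A$.

### Cylinders

Following the idea of [WH1], change variables by
$$x=g(t)\eta\longmapsto y=\eta/t,\qquad v(y)=f(x).$$
This diffeomorphism commutes with $O(3)$, hence with $\Lambda$. It maps $\mathcal A$ onto $\mathcal A'=\{1/b\le|y|\le1/a\}$. For distributions supported in these shells, it preserves every Sobolev norm up to equivalence.

Put $\tau=1/r$. The relation $t=r\sqrt{1-c^2}$ becomes $|y\times\omega|=\tau$. Write $y=\tau\theta+z\omega$, where $\theta\perp\omega$ is a unit vector. Then $c=tz$ and $d\eta=\tau^2t^3\,dz\,d\theta$. Therefore
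$$r\,Sf(r,\omega)=\sum_{j=0}^1\iint z^j\,W_j(|y|,\tau^2)\,v(y)\,dz\,d\theta,$$
where, with $t=1/|y|$,
$$W_j(|y|,s)=t^{3+j}\sqrt s\,A\,w_j,\qquad \sqrt s\,A=g\sqrt{sg^2+(1-st^2)g'^2}.\tag{6}$$
The last radicand is positive on $\Gamma$. So $W_j$ is smooth there and has the same zeros as $w_j$. Extend it to an element of $C_c^\infty((0,\infty)\times\mathbb R)$.

Since $dy=\tau\,d\tau\,d\theta\,dz$, we obtain $\mathcal HSf=D_0v+D_1v$, where
$$D_jv(k,\omega)=\int v(y)\,(y\cdot\omega)^j\,W_j(|y|,|y\times\omega|^2)\,J_0(k|y\times\omega|)\,dy.\tag{7}$$
The kernel is smooth, so $D_j$ also acts on distributions. It commutes with rotations, and its kernel has parity $j$ in each of $y$ and $\omega$. Hence $\mathcal HSf_j=D_jv$, and $Sf_0$ is orthogonal to $Sf_1$.

### Two Funk transforms

Let $\langle\cdot\rangle$ denote the mean over unit vectors $\theta\perp\omega$. For a smooth function $h$ on $S^2$ set
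$$\mathcal F_0h(\omega)=\langle h(\theta)\rangle,\qquad \mathcal F_1h(\omega)=\langle\omega\cdot\nabla_{S^2}h(\theta)\rangle .$$
The first is the Funk transform; for the second see [MMO, QHL]. Evaluating the circle-mean formula of Section 3 and its $c$-derivative at $c=0$ gives $\mathcal F_j\Pi_l=P_l^{(j)}(0)\Pi_l$.

For even $l$ we have $|P_l(0)|=2^{-l}\binom l{l/2}$, and for odd $l$ we have $P_l'(0)=lP_{l-1}(0)$. Stirling's formula therefore gives
$$\|\mathcal F_jh\|_{L^2(S^2)}\asymp\|\Lambda^{j-1/2}h\|_{L^2(S^2)}\quad\text{for $h$ of parity $j$.}\tag{8}$$

The next lemma is the main step. It confines the blowdown singularity to the explicit operator $\mathcal F_j$. The case $j=0$, $W_0=1$ is a Fourier version of the identity in [JT]. We write $\hat v(\xi)=\int e^{-iy\cdot\xi}v(y)\,dy$.

**Lemma 6.** For $j\in\{0,1\}$ and each integer $N\ge1$ there is a classical pseudodifferential operator $P$ of order $0$ with the following properties.

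1. $P$ is bounded on every $H^\mu(\mathbb R^3)$ and commutes with $O(3)$.
2. Its principal symbol is $p_0(y,\xi)=W_j\big(|y|,(y\cdot\xi)^2/|\xi|^2\big)$.
3. For integers $m\ge0$, for $k\ge1$, and for $v\in H^{-m}$ supported in $\mathcal A'$,
$$\Big|D_jv(k,\omega)-(i/k)^j\,\mathcal F_j\big[\widehat{Pv}(k\,\cdot)\big](\omega)\Big|\le C_{m,N}\,k^{m-N}\|v\|_{H^{-m}}.$$

*Proof.* Fix $y$ and $\omega$, and suppress the parameter $|y|$. Put
$$p=y\cdot\theta,\qquad q=y\cdot(\omega\times\theta),\qquad s=p^2+q^2=|y\times\omega|^2.$$
As $\theta$ moves around its circle, $\dot p=q$ and $\dot q=-p$. Also $J_0(k\sqrt s)=\langle e^{-ikp}\rangle$.

For a smooth function $B(p,s)$, write
$$B(p,s)=B(p,p^2)+q^2B_1(p,s),\qquad B_1=\int_0^1(\partial_sB)\big(p,p^2+\lambda(s-p^2)\big)\,d\lambda .$$
Since $qe^{-ikp}=\frac ik\frac d{d\theta}e^{-ikp}$, integration by parts on the circle gives
$$\langle B(p,s)e^{-ikp}\rangle=\langle B(p,p^2)e^{-ikp}\rangle+k^{-1}\langle (TB)(p,s)e^{-ikp}\rangle,$$
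where $TB=i\big(pB_1-(s-p^2)\partial_pB_1\big)$. Starting from $B=W_j$ and iterating, we get
$$W_jJ_0(k\sqrt s)=\langle\psi_0e^{-ikp}\rangle+k^{-N}\langle (T^NW_j)e^{-ikp}\rangle,\qquad \psi_0(p,k)=\sum_{n<N}k^{-n}(T^nW_j)(p,p^2).$$

When $j=1$, also set $\psi_1=\sum_{n<N}(-i/k)^n\partial_p^n\psi_0$. A telescoping sum gives
$$\psi_0e^{-ikp}=\frac ik\,\partial_p\big(\psi_1e^{-ikp}\big)+(-i/k)^N(\partial_p^N\psi_0)e^{-ikp}.$$
On functions of $p=y\cdot\theta$, the operator $(y\cdot\omega)\partial_p$ equals $\omega\cdot\nabla_{S^2}$ at points $\theta\perp\omega$.

Choose a smooth cutoff $\chi(k)$ that vanishes near $0$ and equals $1$ for $k\ge1$. Restoring the parameter $|y|$, define
$$\widehat{Pv}(\xi)=\chi(|\xi|)\int e^{-iy\cdot\xi}\,\psi_j\big(|y|,\,y\cdot\xi/|\xi|,\,|\xi|\big)\,v(y)\,dy .$$
The amplitude is an $O(3)$-invariant classical symbol of order zero. It is compactly supported in $y\ne0$ and has leading term $p_0$. This proves properties 1 and 2.

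By the identities above, the difference in property 3 is the pairing of $v$ with a function $k^{-N}\langle \Theta\, e^{-iky\cdot\theta}\rangle$. Here $\Theta$ is supported in a fixed compact set of $y$, and its $y$-derivatives are bounded uniformly in $\theta$, $\omega$ and $k\ge1$. That function has $H^m$ norm $O(k^{m-N})$. ∎

### Closed-form inversion for the physical weight

For the spindle, $\sqrt s\,A=g^2\sqrt{(1+s)/(1+t^2)}$. With the weight $w^{\rm ph}$, formulas (1) and (6) give
$$\sqrt{1+s}\;W_j=m_j(|y|):=\frac{t\,(-tg(t))^j}{4\sqrt{1+t^2}} .$$
These functions are nonzero and independent of $s$. With $m_j$ in place of $W_j$, all remainders in the last proof vanish for every $k>0$. So, if $\tilde D_j$ is the part of $\tilde D=\mathcal H\big[\sqrt{1+r^{-2}}\,Sf\big]$ of parity $j$ in $\omega$, then
$$\widehat{m_jv_j}(k\,\cdot)=(-ik)^j\,\mathcal F_j^{-1}\tilde D_j(k,\cdot),\qquad j=0,1.\tag{9}$$

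## 5. Proof of Theorem 2

**Step 1: angular derivatives.** The projections $\Pi_l$ are averages of rotations against characters. So they are orthogonal on each $H^\mu$, preserve support in a shell, and commute with $P$, with $D_j$ and with the Fourier transform.

The spherical Laplacian is a second-order operator on $\mathbb R^3$ with polynomial coefficients. Hence $(l+1)^2\|\Pi_lv\|_{H^{\mu-2}}\le C_\mu\|\Pi_lv\|_{H^\mu}$ for $v$ supported in a fixed shell. Interpolating and summing over $l$ gives
$$\|\Lambda^\alpha v\|_{H^\mu}\lesssim\|v\|_{H^{\mu+\alpha}},\qquad 0\le\alpha\le2.\tag{10}$$

**Step 2: reduction to $P$.** Let $f$ be smooth and of parity $j$. Put $\mu=\sigma-j-\frac12$ and $U=\Lambda^{j-1/2}v$. Choose an integer $m\ge\max(0,\frac32-\mu)$. Then (10) gives $\|v\|_{H^{-m}}\lesssim\|U\|_{H^{\mu-1}}$.

Apply Lemma 6 with $N>m+\sigma+1$. The remainder contributes $O(\|U\|_{H^{\mu-1}})$ to $\|Sf\|_\sigma$. By (8), the squared norm of the main term over $k\ge1$ is comparable to
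$$\int_1^\infty k^{2\sigma-2j+1}\,\|\widehat{PU}(k\,\cdot)\|^2_{L^2(S^2)}\,dk=\int_{|\xi|\ge1}|\xi|^{2\mu}|\widehat{PU}(\xi)|^2\,d\xi .$$
For $k\le1$, both $D_jv(k,\omega)$ and $\widehat{PU}(k\theta)$ are pairings with bounded families of test functions, so both are $O(\|U\|_{H^{\mu-1}})$. Therefore
$$\|Sf\|_\sigma+\|U\|_{H^{\mu-1}}\asymp\|PU\|_{H^\mu}+\|U\|_{H^{\mu-1}}.\tag{11}$$
Since $P$ is bounded, this proves (2).

**Step 3: the lower bound.** Suppose $w_j$ has no zero on $\Gamma$. The quantity $(y\cdot\xi)^2/|\xi|^2$ ranges over $[0,|y|^2]=[0,t^{-2}]$, so $P$ is elliptic near $\mathcal A'$. The elliptic estimate and (11) give
$$\|U\|_{H^\mu}\le C\big(\|Sf\|_\sigma+\|U\|_{H^{\mu-1}}\big).\tag{12}$$

We remove the last term by the usual compactness argument; compare [SU]. If the lower bound fails, there is a sequence with $\|U^{(n)}\|_{H^\mu}=1$ and $\|Sf^{(n)}\|_\sigma\to0$. By Rellich's theorem, a subsequence of $U^{(n)}$ converges in $H^{\mu-1}$. By (12), its limit is nonzero.

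Along this subsequence, $v^{(n)}$ converges in $H^{-m}$ to a nonzero distribution $v^\infty$ of parity $j$ supported in $\mathcal A'$. Also $D_jv^{(n)}\to D_jv^\infty$ pointwise, so Fatou's lemma gives $D_jv^\infty=0$.

Choose $l$ with $v^*=\Pi_lv^\infty\ne0$. Then $D_jv^*=0$, and $\mathcal F_j$ acts in degree $l$ as a nonzero scalar. Apply Lemma 6 again, now with $N=m+5$. The resulting operator satisfies $\widehat{Pv^*}(\xi)=O(|\xi|^{-4})$, so $Pv^*\in H^2$. Elliptic regularity gives $v^*\in H^2$, and hence $v^*$ is continuous.

The Hankel transform is injective, so the corresponding function $f^*$ satisfies $Sf^*=0$. Theorem 1 with $I=[a,b]$ and $n=0$ gives $f^*=0$, a contradiction.

**Step 4: necessity.** Suppose the reverse of (2) holds. By (11),
$$\|U\|_{H^\mu}\le C\big(\|PU\|_{H^\mu}+\|U\|_{H^{\mu-1}}\big)$$
for all smooth $U$ of parity $j$ supported in $\mathcal A'$. Take $U$ to be the part of parity $j$ of $\phi(y)e^{i\lambda y\cdot\xi}$, where $|\xi|=1$ and $\phi\in C_c^\infty(\operatorname{int}\mathcal A')$. Dividing by $\lambda^\mu$ and letting $\lambda\to\infty$ gives
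$$\|\phi\|_{L^2}\le C'\|p_0(\cdot,\xi)\phi\|_{L^2}.$$
Thus $|p_0|\ge1/C'$ on the interior of $\mathcal A'$, and by continuity on all of $\mathcal A'$. So $w_j$ has no zero on $\Gamma$.

**Step 5: the exponents in (3).** The inequalities (3) follow from the two-sided form of (2), from $\Lambda\ge1$, and from (10). For optimality, fix a nonzero smooth radial function $\phi$ supported in $\mathcal A$, and let $Y_l$ be normalized harmonics of degree $l$.

The functions $\phi\,e^{i\lambda|x|}Y_j$ have $H^\alpha$ norm $\asymp\lambda^\alpha$ for each $\alpha$, as $\lambda\to\infty$. By the two-sided estimate, their data norm is $\asymp\lambda^{\sigma-j-1/2}$. So the upper even exponent and the lower odd exponent are optimal.

The functions $\phi\,Y_l$ have $H^\alpha$ norm $\asymp l^\alpha$ as $l\to\infty$. Indeed, for even integers $\alpha$ the upper bound follows by applying powers of $\Delta$ or by iterating (10). Interpolation and duality give the remaining bounds. Their data norm is therefore $\asymp l^{\sigma-1}$ for either parity of $l$. So the other two exponents are optimal. ∎

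## 6. Proof of Theorem 3

**(a)** If $E$ is finite, the condition $Sf|_{E\times S^2}=0$ imposes finitely many linear conditions on radial functions. It therefore has a nonzero solution.

Now let $E$ be infinite and $Sf|_{E\times S^2}=0$. Suppose $u_Y\neq0$ for some harmonic $Y$ of degree $l$ and parity $j$. Let $\beta=\max\operatorname{supp}u_Y\in(a,b]$. For $r>\beta$, formula (4) reads
$$r\,(Sf)_Y(r)=4\pi\int_a^\beta c^{\,j-1}P_l(c)\,w_j\,\sqrt s\,A\;u_Y(t)\,t\,dt,\qquad c=\sqrt{1-st^2}.$$
By (6), the right side is analytic in $s$ at every point of $[0,\beta^{-2})$, including $s=0$. Its zeros accumulate in $[0,b'^{-2}]$. Hence $(Sf)_Y(r)=0$ for all $r>\beta$.

Let $n$ be the integer in the nondegeneracy condition at $\beta$, and put $\nu=n+j$. The function $V=w_j/(r-t)^n$ is analytic near the segment $\{\beta\}\times[a,\beta]$, and so is the kernel $F$ in (5). Thus, for small $\delta>0$,
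$$\Phi(\zeta)=\int_a^\beta(\zeta-t)^{\nu-1/2}F(\zeta,t)\,u_Y(t)\,dt$$
is holomorphic in the disc $|\zeta-\beta|<\delta$ slit along $(\beta-\delta,\beta]$. We use the principal branch of the power. Since $\Phi$ vanishes for real $\zeta>\beta$, it vanishes identically.

As $\epsilon\downarrow0$, the functions $(z\pm i\epsilon)^{\nu-1/2}$ converge in $L^1_{\rm loc}(\mathbb R)$. The two limits agree for $z>0$. For $z<0$ they equal $\mp i(-1)^\nu|z|^{\nu-1/2}$. Taking the jump of $\Phi$ across the slit therefore gives
$$\int_r^\beta(t-r)^{\nu-1/2}F(r,t)\,u_Y(t)\,dt=0\quad\text{for almost every } r\in(\beta-\delta,\beta).$$
Since $F(\beta,\beta)\ne0$, Lemma 5 with both variables reflected shows that $u_Y$ vanishes near $\beta$. This contradicts the choice of $\beta$. Hence $f=0$.

**(b)** For each $k$, formula (7) shows that $\mathcal HSf(k,\cdot)$ is real analytic on $S^2$, because $J_0(k\sqrt s)$ is entire in $s$. If it vanishes on $\Omega$, it vanishes identically. Then $Sf=0$, and Theorem 1 gives $f=0$.

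**(c)** We use polynomial moments, as in the theory of spherical means [AQ]. The function $\tilde D$ from Section 4 is entire in $k$. Its nontrivial Taylor coefficients are constant multiples of
$$\int v(y)\,(m_0+m_1\,y\cdot\omega)\,|y\times\omega|^{2n}\,dy,$$
which are polynomials in $\omega$. If $Sf=0$ on $(0,\infty)\times\Omega$, they all vanish on $\Omega$. Under the stated condition they vanish on $S^2$. Then $\tilde D=0$, and (9) gives $f=0$.

Conversely, let a polynomial $Q$ vanish on $\Omega$ but not on $S^2$. Then $Q^*(\omega)=Q(\omega)Q(-\omega)$ is even, and it is not identically zero on $S^2$ by analyticity. The function $\mathcal F_0^{-1}Q^*$ is a finite sum of even harmonics. It is therefore the restriction of a nonzero homogeneous polynomial $H$ of some even degree $d$.

Take a nonzero smooth radial function $\phi$ supported in $\mathcal A'$, and set $v=m_0^{-1}H(-i\nabla)\phi$. This function is even, nonzero and supported in $\mathcal A'$. By (9),
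$$\tilde D(k,\omega)=k^d\,\hat\phi(k\omega)\,Q^*(\omega),$$
which vanishes for $\omega\in\Omega$. So $(0,\infty)\times\Omega$ is not a uniqueness set. ∎

## 7. Proof of Theorem 4

Write
$$\|h\|_X=\|\Lambda^{-1/2}h\|_{L^2},\qquad \|\alpha\|_*=\sup_\omega\|\alpha(\cdot,\omega)\|_{C^4(\mathcal A)}.$$
Throughout, $h$ is smooth and supported in $K$, and $\alpha(x,\omega)$ is smooth.

**Step 1: the linear estimate.** The $X$ norm is the radial $L^2$ norm of the $H^{-1/2}(S^2)$ norm. Interpolation between $L^2(S^2)$ and $H^1(S^2)$, followed by duality, gives
$$\|\phi h\|_X\lesssim\|\phi\|_\infty^{1/2}\|\phi\|_{C^1}^{1/2}\|h\|_X.\tag{13}$$

Choose a smooth $\phi$ equal to $1$ on $K$ and $0$ on $-K$. Then $h=2\phi h_0$, so $\|h\|_X\lesssim\|h_0\|_X$. Also, (10) gives $\|\Lambda^{1/2}h_1\|_{H^{-1}}\lesssim\|h_1\|_X$. Since $w_0>0$ on $\Gamma$, Theorem 2 with $\sigma=\frac12$ yields
$$\|Sh\|_{1/2}\asymp\|h\|_X.\tag{14}$$

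**Step 2: weights without rotational symmetry.** We claim that
$$\|S(\alpha h)\|_{1/2}\lesssim\|\alpha\|_*\|h\|_X.\tag{15}$$
Multiply $\alpha$ by a fixed cutoff supported in $\operatorname{int}\mathcal A$ and equal to $1$ on $K$. Expand the product in a Fourier series $\sum_{n\in\mathbb Z^3}\alpha_n(\omega)e^{in\cdot x}$ on $[-\pi,\pi]^3$. Its coefficients satisfy $|\alpha_n(\omega)|\lesssim\|\alpha\|_*(1+|n|)^{-4}$, and
$$S(\alpha h)=\sum_n\alpha_n(\omega)\,S(e^{in\cdot x}h).$$
By (13) and (14), the $n$th term has norm $\lesssim(1+|n|)^{-7/2}\|\alpha\|_*\|h\|_X$. This is summable over $\mathbb Z^3$, which proves (15).

**Step 3: variation of the attenuation.** We claim that if each $\alpha(\cdot,\omega)$ is supported in $K$, then
$$\|S(\alpha\,Lh)\|_{1/2}\lesssim\|\alpha\|_*\|h\|_X.\tag{16}$$
For the spindle, $y=2x/(1-|x|^2)$. So (7) takes the form
$$\mathcal HSf(k,\omega)=\int f(x)\,M(x,\omega)\,J_0\big(k\tau(x,\omega)\big)\,dx,\qquad\tau(x,\omega)=\frac{2|x\times\omega|}{1-|x|^2}.$$
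The function $M$ is smooth on $\mathcal A\times S^2$, and it is positive by the hypothesis on $w$.

Fix $e=\pm\omega$. Put $\tilde\alpha=\alpha\,\kappa_\pm\,|x-e|\,M$, extended by zero outside $\mathcal A$. The corresponding term of $\mathcal HS(\alpha Lh)$ is
$$\mathcal I(k,\omega)=\int_0^1\!\!\int\tilde\alpha(x,\omega)\,h\big(e+\lambda(x-e)\big)\,J_0\big(k\tau(x,\omega)\big)\,dx\,d\lambda .$$
Substitute $x=e+\gamma(x'-e)$ with $\gamma=1/\lambda\ge1$. Then $dx\,d\lambda=\gamma\,dx'\,d\gamma$. Next, replace $\gamma$ by the variable $\beta\le1$ defined by
$$\gamma=1+(1-\beta)\frac{1-|x'|^2}{|x'-e|^2}.$$
Expanding $|x|^2$ gives
$$1-|x|^2=\gamma\big[1-|x'|^2-(\gamma-1)|x'-e|^2\big]=\gamma\beta\,(1-|x'|^2).$$
Since also $x\times\omega=\gamma\,x'\times\omega$, we have $\tau(x,\omega)=\tau(x',\omega)/\beta$ whenever $\beta>0$.

On the support of the integrand, both $x$ and $x'$ lie in $K$. There $\gamma=|x-e|/|x'-e|$ is bounded, so $\beta\ge\beta_0$ for some $\beta_0>0$ depending only on $K$. Consequently
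$$\mathcal I(k,\omega)=\int_{\beta_0}^1\mathcal HS(\alpha_\beta h)(k/\beta,\omega)\,d\beta,\qquad \alpha_\beta(x',\omega)=\frac{\gamma\,(1-|x'|^2)\,\tilde\alpha(x,\omega)}{|x'-e|^2\,M(x',\omega)} .$$
For $x'\in\mathcal A$, the functions $\gamma$ and $x$ are smooth in $x'$, uniformly in $\omega$ and $\beta\in[\beta_0,1]$. Thus $\|\alpha_\beta\|_*\lesssim\|\alpha\|_*$. The dilations $k\mapsto k/\beta$ are uniformly bounded in the data norm. Minkowski's inequality and (15) now give (16).

**Step 4: conclusion.** Put $h=f-\tilde f$ and $\Psi=\int_0^1e^{-L(\tilde f+\lambda h)}\,d\lambda$. Then
$$\mathcal N(f)-\mathcal N(\tilde f)=Sh+S\big((e^{-Lf}-1)h\big)-S\big(\tilde f\,\Psi\,Lh\big).$$
The shell $\mathcal A$ stays away from the unit sphere, so $\|Lf\|_*\lesssim\|f\|_{C^4}$. For $\varepsilon\le1$ it follows that
$$\|e^{-Lf}-1\|_*+\|\tilde f\,\Psi\|_*\lesssim\varepsilon.$$
By (15) and (16), the last two terms have norm at most $C\varepsilon\|h\|_X$. For small $\varepsilon$, the theorem follows from (14). ∎
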